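\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ii}{\mathrm{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title[]{Removing the binomial coefficients from the discretization of multiple polylogarithms}
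\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Hirose, Matsusaka, and Seki showed that the Riemann sum of the iterated integral of a multiple polylogarithm equals a truncated series, at the price of inserting binomial coefficients that depend on the mesh.
We evaluate the same Riemann sum, for every index, by a formula without binomial coefficients.
At rational points, this gives a linear combination of unmodified truncations of multiple polylogarithms at roots of unity.
A $p$-adic argument shows that no expression by unmodified truncations exists at any other point.
We also extend this criterion to arbitrary linear combinations of Riemann sums.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers.
It has depth $\dep(\bk)\coloneqq r$ and weight $\wt(\bk)\coloneqq k_1+\cdots+k_r$.
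For a positive integer $N$ and $\bx=(x_1,\dots,x_r)$, with $x_{r+1}\coloneqq1$, put
\begin{align*}
\Li_{\bk}^{<N}(\bx)&\coloneqq\sum_{0<n_1<\cdots<n_r<N}\ \prod_{i=1}^r\frac{(x_{i+1}/x_i)^{n_i}}{n_i^{k_i}},\\
\ii_{\bk}^{(N)}(\bx)&\coloneqq\sum_{\substack{0<n_{j,1}\leq\cdots\leq n_{j,k_j}<N\ (1\leq j\leq r)\\ n_{j,k_j}<n_{j+1,1}\ (1\leq j<r)}}\ \prod_{j=1}^r\frac{1}{(n_{j,1}-Nx_j)n_{j,2}\cdots n_{j,k_j}}.
\end{align*}
Both are $1$ for the empty index.
We call the first sum a \emph{plain truncation} of the multiple polylogarithm $\Li_{\bk}(\bx)$, which is its limit as $N\to\infty$ in the convergent case.
The second is a Riemann sum of the iterated integral representing $(-1)^r\Li_{\bk}(\bx)$.

Maesaka, Seki, and Watanabe \cite{MSW} proved that $\Li_{\bk}^{<N}(\bx)=(-1)^r\ii_{\bk}^{(N)}(\bx)$ when all $x_i$ are $1$.
For general $\bx$, the equality can be restored by modifying the series.

\begin{theorem}[{Hirose--Matsusaka--Seki \cite[Theorem~1.2]{HMS}}]\label{thm:HMS}
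For indeterminates $x_1,\dots,x_r$,
\[
\sum_{0<n_1<\cdots<n_r<N}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\prod_{i=1}^r\frac{\binom{Nx_{i+1}-1}{n_i}}{\binom{Nx_i-1}{n_i}}=(-1)^r\ii_{\bk}^{(N)}(\bx).
\]
\end{theorem}

The summand on the left depends on $N$, so this side is not presented as a partial sum of a fixed series.
Sometimes the modification can be avoided, as in
\begin{equation}\label{eq:log2}
\sum_{0<n<N}\frac{1}{n+N}=\sum_{0<n<2N}\frac{(-1)^{n-1}}{n}-\frac1N.
\end{equation}
The authors of \cite{HMS} extend \eqref{eq:log2} to all indices of depth one at $x_1=-1$ in their Section~7.
They report that adjusting the ranges of summation in this manner does not lead to a simple relation in general.

Related work includes Schur versions \cite{Y1}, $q$-analogues \cite{T}, a calculus of discrete iterated integrals \cite{Kaw}, modified multiple harmonic sums \cite{HMSW}, and a duality for iterated $q$-integrals \cite{H,S}.
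Yamamoto's hypergeometric analogue \cite{Y2} of Theorem~\ref{thm:HMS} keeps the binomial modification.
To our knowledge, it has not been determined when the modification can be avoided.

Our main result settles this for every index and every point.
We exclude rational $x_i$ in the interval $(0,1)$, where $\ii_{\bk}^{(N)}(\bx)$ is undefined for some $N$.
A statement holds \emph{for sufficiently divisible $N$} if it holds for all positive multiples of some positive integer.
A sequence is \emph{holonomic} if it satisfies a nontrivial homogeneous linear recurrence with polynomial coefficients.

\begin{theorem}[Discretization by plain truncations]\label{thm:main}
Let $\bk=(k_1,\dots,k_r)$ be an index and $x_1,\dots,x_r\in\CC\setminus(\QQ\cap(0,1))$.
The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] All $x_i$ are rational.
\item[\textup{(2)}] There are a positive integer $M$ and a $\CC(N)$-linear combination of plain truncations $\Li_{\bl}^{<MN}(\bz)$ that equals $\ii_{\bk}^{(N)}(\bx)$ for sufficiently divisible $N$.
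\item[\textup{(3)}] The sequence $(\ii_{\bk}^{(QN)}(\bx))_{N\geq1}$ is holonomic for some positive integer $Q$.
\end{enumerate}
In case \textup{(1)}, let $q$ be a common denominator of the $x_i$, and let $M$ be the least common multiple of the numerators of the nonzero differences among $0,1,x_1,\dots,x_r$.
Then, for every $N\geq1$,
\begin{equation}\label{eq:main}
\ii_{\bk}^{(N)}(\bx)=\sum_{\wt(\bl)\leq\wt(\bk)}\ \sum_{\bz}c_{\bl,\bz}\,\frac{\Li_{\bl}^{<MN}(\bz)}{(MN)^{\wt(\bk)-\wt(\bl)}},
\end{equation}
where $\bz$ runs over tuples of $qM$-th roots of unity.
The coefficients $c_{\bl,\bz}$ are explicit elements of $\ZZ[\exp(2\pi\sqrt{-1}/q)]$.
They depend on $N$ only modulo $q$, and they are integers if $q\mid N$.
\end{theorem}

For example, if all $x_i=\pm1$, then both sides of Theorem~\ref{thm:HMS} are combinations of alternating multiple harmonic sums truncated at $2N$, in any depth.
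The powers of $1/N$ in \eqref{eq:main} disappear for a suitable choice of strict and weak inequalities in the Riemann sum (Section~\ref{subsec:pure}).

We deduce \eqref{eq:main} from an identity in indeterminates.
Let $k\geq1$ and $\ba=(a_1,\dots,a_k)$, and set $a_0\coloneqq0$, $a_{k+1}\coloneqq1$.
For distinct real numbers $\rho_0,\dots,\rho_{k+1}$, define
\[
S_\rho^{(N)}(\ba)\coloneqq\sum_{\substack{0=n_0\leq n_1\leq\cdots\leq n_{k+1}=N\\ n_i<n_{i+1}\text{ if }\rho_i>\rho_{i+1}}}\ \prod_{i=1}^k\frac{1}{n_i-Na_i}.
\]
Choose an auxiliary vector $\bb\in\RR^k$, with $b_0\coloneqq0$ and $b_{k+1}\coloneqq1$, such that for $1\leq i\leq k$,
\begin{equation}\label{eq:condition}
b_i\notin(0,1),\qquad \rho_i<\rho_0\ \text{ if }b_i=0,\qquad \rho_i>\rho_{k+1}\ \text{ if }b_i=1.
\end{equation}
An \emph{edge} is a subset $e=\{i,j\}$ of $\{0,\dots,k+1\}$ with $b_i\neq b_j$.
Naming its elements so that $b_i<b_j$, we put
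\[
a_e\coloneqq a_j-a_i,\qquad b_e\coloneqq b_j-b_i>0,\qquad \lambda_e\coloneqq\frac{\rho_j-\rho_i}{b_j-b_i}.
\]
We assume that the slopes $\lambda_e$ are distinct.
A small perturbation of $\rho$ achieves this without changing the sum.

A \emph{reduction} $R$ shrinks $\{0,\dots,k+1\}$ to $\{0,k+1\}$ in $k$ steps.
At the $l$-th step, we choose consecutive elements $i<j$ of the current set that form an edge $e_l$.
We then delete either $i$, with sign $+1$, or $j$, with sign $-1$.
The elements $0$ and $k+1$ are never deleted.
Let $\sgn(R)$ be the product of the $k$ signs.

\begin{theorem}[Explicit formula]\label{thm:formula}
For indeterminates $a_1,\dots,a_k$, any $\rho$ and $\bb$ as above, and any $N\geq1$,
\begin{equation}\label{eq:formula}
S_\rho^{(N)}(\ba)=\sum_R\sgn(R)\sum_{0\leq\frac{m_1}{b_{e_1}}\leq\cdots\leq\frac{m_k}{b_{e_k}}<N}\ \prod_{l=1}^k\frac{1}{Na_{e_l}-m_l}.
\end{equation}
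Here the $m_l$ are integers, $m_1=0$ is allowed exactly when $\lambda_{e_1}>0$, and the equality $m_l/b_{e_l}=m_{l+1}/b_{e_{l+1}}$ is allowed exactly when $\lambda_{e_l}<\lambda_{e_{l+1}}$.
\end{theorem}

Reductions index the terms of the symbol of the iterated integral, which is obtained by iterating Goncharov's differential formula \cite[Theorem~2.1]{G}.
Thus \eqref{eq:formula} recovers the Riemann sum exactly from the terms of the symbol.
Theorems~\ref{thm:HMS} and \ref{thm:formula} are different evaluations of the same sum, and the former is not a specialization of the latter.
As an example, for an integer $x\geq2$ we obtain
\begin{equation}\label{eq:dilog}
\sum_{0<n_1\leq n_2<N}\frac{1}{(Nx-n_1)n_2}
=\sum_{\substack{0<n<N\\ (x-1)n<m\leq xn}}\frac1{mn}-\sum_{\substack{0<n<xN\\ (x-1)n/x<m<n}}\frac1{mn}.
\end{equation}
On the right, $N$ occurs only in the points of truncation.

One may ask whether irrational points give further identities through cancellation among several Riemann sums.
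They do not.
A \emph{word} $w$ of length $|w|=k$ consists of letters $a_1,\dots,a_k\in\CC\setminus(\QQ\cap(0,1))$ and signs $\prec_1,\dots,\prec_{k-1}\in\{<,\leq\}$.
It is \emph{rational} if all its letters are rational.
Put
\[
S_w(N)\coloneqq\sum_{0<n_1\prec_1\cdots\prec_{k-1}n_k<N}\ \prod_{i=1}^k\frac1{n_i-Na_i},\qquad S_\varnothing(N)\coloneqq1.
\]
The sum $\ii_{\bk}^{(N)}(\bx)$ is of this form.
Also $S_w(N)=S_\rho^{(N)}(\ba)$, where $\rho_0=k+1$ and, for $1\leq i\leq k+1$, we take $\rho_i=i$ or $-i$ according as the sign preceding $n_i$ is $\leq$ or $<$.
This $\rho$ satisfies the last two conditions in \eqref{eq:condition}.

\begin{theorem}\label{thm:linear}
Let $U(N)$ be a $\CC(N)$-linear combination of sums $S_w(N)$.
Then $(U(QN))_{N\geq1}$ is holonomic for some $Q$ if and only if $U(N)$ equals, for sufficiently divisible $N$, a $\CC(N)$-linear combination of sums attached to rational words.
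These words can be formed from the rational letters occurring in $U$.
\end{theorem}

The series in \eqref{eq:main} are in general different from the series defining $\Li_{\bk}(\bx)$.
Our last theorem shows that this cannot be avoided.

\begin{theorem}\label{thm:reverse}
Let $L$ be a positive integer and $\bx\in(\CC^\times)^r$.
If $\Li_{\bk}^{<LN}(\bx)$ equals a $\CC(N)$-linear combination of sums $S_w(N)$ for sufficiently divisible $N$, then all $x_i$ are $\pm1$.
This condition is not sufficient: there is no such expression for $\Li_{(1,1)}^{<LN}(-1,-1)$.
\end{theorem}

We do not determine which alternating sums admit such an expression.

Section~\ref{sec:moving} contains the proof of Theorem~\ref{thm:formula}.
We specialize it to rational points in Section~\ref{sec:rational}.
Section~\ref{sec:irrational} treats irrational points and completes the proofs of Theorems~\ref{thm:main} and \ref{thm:linear}.
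Theorem~\ref{thm:reverse} is proved in Section~\ref{sec:reverse}, and Section~\ref{sec:misc} collects examples.

\section{Proof of Theorem~\ref{thm:formula} by moving the sample points}\label{sec:moving}
We translate the sample points of the $i$-th variable with velocity $-b_i$ until the interval contains none of them, and we add up the jumps of the sum along the way.
The formula for a jump is a variant of the difference equations of \cite[Theorem~1.4]{HMS} and rests on the same partial fraction decomposition.
Differences with respect to $N$ are used in \cite{HMSW} for the letters $0$ and $1$.
The advantage of a continuous motion is that only two variables meet at a time.

\subsection{Definition of the moving sums}
Fix $N$, $\bb$, and $\rho$.
Take a sufficiently small $\delta>0$, and then a sufficiently small $\eps>0$.
For $0\leq\tau\leq N-\delta$ and integers $n_i$, with $n_0=0$ and $n_{k+1}=N$, write
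\[
t_i\coloneqq n_i-b_i\tau+\eps\rho_i,\qquad u_i\coloneqq n_i-Na_i.
\]
Note that $u_0=u_{k+1}=0$.
For $\{0,k+1\}\subset J\subset\{0,\dots,k+1\}$, define
\[
F_J(\tau)\coloneqq\sum\ \prod_{i\in J\setminus\{0,k+1\}}\frac1{u_i},
\]
summed over the finitely many $(n_i)_{i\in J}$ for which $t_i$ is strictly increasing in $i\in J$.

If $i\neq j$ and $b_i=b_j$, then $t_i\neq t_j$, because $0<\eps|\rho_i-\rho_j|<1$.
If $e=\{i,j\}$ with $b_i<b_j$, then $t_i=t_j$ exactly at the time
\[
\tau(e,m)\coloneqq\frac{m}{b_e}+\eps\lambda_e,\qquad m=n_j-n_i.
\]
We call these times \emph{walls}.
Since the slopes are distinct and nonzero, the walls in $[0,N-\delta]$ are distinct and lie in the interior.
Moreover, the inner range of summation in \eqref{eq:formula} is precisely
\begin{equation}\label{eq:walls}
0<\tau(e_1,m_1)<\cdots<\tau(e_k,m_k)<N-\delta.
\end{equation}

\begin{lemma}\label{lem:boundary}
We have $F_{\{0,\dots,k+1\}}(0)=S_\rho^{(N)}(\ba)$ and $F_{\{0,k+1\}}(\tau)=1$.
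If $J\neq\{0,k+1\}$, then $F_J(N-\delta)=0$.
\end{lemma}
\begin{proof}
The first two assertions hold because $\eps$ is small.
At $\tau=N-\delta$, the condition $t_0<t_i<t_{k+1}$ reads
\[
\eps\rho_0<(n_i-Nb_i)+b_i\delta+\eps\rho_i<\delta+\eps\rho_{k+1}.
\]
As $\delta$ is small, it forces $n_i=Nb_i$.
As $\eps/\delta$ is small, it then forces $0\leq b_i\leq1$, with $\rho_i>\rho_0$ if $b_i=0$ and $\rho_i<\rho_{k+1}$ if $b_i=1$.
This contradicts \eqref{eq:condition}.
\end{proof}

\subsection{Jump relations}
\begin{lemma}\label{lem:jump}
Let $J\neq\{0,k+1\}$.
The function $F_J$ is locally constant except at the walls $\tau_0=\tau(e,m)$ for which $e$ consists of consecutive elements $i<j$ of $J$.
At such a wall,
\[
F_J(\tau_0-0)-F_J(\tau_0+0)=\frac{F_{J\setminus\{i\}}(\tau_0)-F_{J\setminus\{j\}}(\tau_0)}{Na_e-m}.
\]
The first term of the numerator is omitted if $i=0$, and the second if $j=k+1$.
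\end{lemma}
\begin{proof}
The range of summation is determined by comparing consecutive $t_i$, which gives the first assertion.
A tuple is counted on just one side of $\tau_0$ exactly when, at time $\tau_0$, it satisfies $t_i=t_j$ and all the other required inequalities.
Let $\eta$ be the sign of $b_j-b_i$.
Such a tuple is counted before $\tau_0$ if $\eta=1$ and after $\tau_0$ if $\eta=-1$.
Hence the jump is $\eta$ times the sum over these tuples.

They satisfy $n_j-n_i=\eta m$, so $u_i-u_j=\eta(Na_e-m)$.
If $i\neq0$, forgetting $n_i$ maps them bijectively onto the range of $F_{J\setminus\{i\}}(\tau_0)$.
The same holds for $j$ if $j\neq k+1$.
When $i\neq0$ and $j\neq k+1$, the claim now follows from
\[
\frac{\eta}{u_iu_j}=\frac1{Na_e-m}\left(\frac1{u_j}-\frac1{u_i}\right).
\]
When $i=0$ we use $\eta/u_j=-1/(Na_e-m)$, and when $j=k+1$ we use $\eta/u_i=1/(Na_e-m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
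Let $J\neq\{0,k+1\}$.
By Lemma~\ref{lem:boundary}, $F_J(\tau+0)$ is the sum of the jumps of $F_J$ at the walls $\tau_0\in(\tau,N-\delta)$.
Each term that Lemma~\ref{lem:jump} gives for these jumps corresponds to one step of a reduction, with its sign.
The functions $F_{J\setminus\{i\}}$ and $F_{J\setminus\{j\}}$ are constant near $\tau_0$, since neither set contains $e$.
We may therefore repeat the argument for them, starting at $\tau_0+0$.

Beginning with $J=\{0,\dots,k+1\}$ and $\tau=0$, we reach $F_{\{0,k+1\}}=1$ after $k$ steps.
The result is the sum of $\sgn(R)\prod_l(Na_{e_l}-m_l)^{-1}$ over all reductions $R$ and all $(m_l)$ satisfying \eqref{eq:walls}.
This is \eqref{eq:formula}.\qed

\section{Rational points}\label{sec:rational}
\subsection{Expansion in plain truncations}
Let $\ba\in\QQ^k$, and suppose that $\rho$ and $\bb=\ba$ satisfy the hypotheses of Theorem~\ref{thm:formula}.
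Let $q$ be a common denominator of the $a_i$.
Let $M$ be any positive integer such that $g_e\coloneqq M/a_e$ is an integer for every edge $e$.
Put
\[
\chi_e(n)\coloneqq\sum_{\xi^{g_e}=1}\xi^n=\begin{cases}g_e&\text{if }g_e\mid n,\\0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:rational}
For every $N\geq1$,
\begin{equation}\label{eq:rational}
S_\rho^{(N)}(\ba)=\sum_R\sgn(R)\sum_{MN\geq n_1\geq\cdots\geq n_k>0}\ \prod_{l=1}^k\frac{\chi_{e_l}(n_l-MN)}{n_l}.
\end{equation}
Here $n_1=MN$ is allowed exactly when $\lambda_{e_1}>0$, and $n_l=n_{l+1}$ exactly when $\lambda_{e_l}<\lambda_{e_{l+1}}$.
\end{proposition}
\begin{proof}
No denominator in \eqref{eq:formula} vanishes at $\ba=\bb$.
On the left this follows from \eqref{eq:condition}, and on the right from $m_l/b_{e_l}<N$.
Substitute $n_l=MN-g_{e_l}m_l$ and use $1/(Na_{e_l}-m_l)=g_{e_l}/n_l$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{thm:main}]
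Apply \eqref{eq:rational} to $\ii_{\bk}^{(N)}(\bx)$ and expand each $\chi_e$ in roots of unity $\xi$.
Since $qM/g_e=qa_e\in\ZZ$, we have $\xi^{qM}=1$.
Thus $\xi^{-MN}$ is a $q$-th root of unity that depends only on $N$ modulo $q$ and equals $1$ if $q\mid N$.
Split the range according to which of the allowed equalities hold.
Each variable equal to $MN$ contributes $1/(MN)$, and the remaining variables give a plain truncation at $MN$.
This proves \eqref{eq:main}, and hence (2).

Holonomic sequences are closed under sums, products, partial summation, and passage to arithmetic subsequences \cite[Chapter~2]{Kau}.
Hence plain truncations are holonomic, and (2) implies (3).
\end{proof}

The same argument shows that $(S_w(N))_{N\geq1}$ is holonomic for every rational word $w$.
This is the ``if'' part of Theorem~\ref{thm:linear}.

\subsection{Changing the inequalities}\label{subsec:pure}
Call the sum in Proposition~\ref{prop:rational} \emph{pure} if all slopes are negative.
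Then $n_1<MN$ in \eqref{eq:rational}.
So, for $q\mid N$, a pure sum is a $\ZZ$-linear combination of plain truncations of weight exactly $k$.

Replacing $\rho_i$ by $\rho_i-ca_i$ lowers every slope by $c$, and thus produces a pure sum for large $c$.
This changes only inequalities between variables with different letters.
The next lemma controls such changes.

\begin{lemma}\label{lem:change}
Let $w$ be a word of length $k$, not necessarily rational.
Let $S'(N)$ be obtained from $S_w(N)$ by exchanging $<$ and $\leq$ between $n_i$ and $n_{i+1}$ for some of the $i\in\{0,\dots,k\}$ with $a_i\neq a_{i+1}$.
Suppose that no denominator in $S'(N)$ vanishes for sufficiently divisible $N$.
Then $S'(N)-S_w(N)$ is a $\CC[1/N]$-linear combination of sums attached to shorter words in the letters of $w$.
\end{lemma}
\begin{proof}
In $S'(N)$, a variable equal to $0$ or $N$ contributes a constant multiple of $1/N$, and the variables strictly between $0$ and $N$ then give a shorter word.
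We may therefore assume that $0<n_1$ and $n_k<N$.
Now exchange the other signs one at a time.
Each exchange adds or removes the terms with $n_i=n_{i+1}$.
These give two shorter words, because
\[
\frac1{(n-Na_i)(n-Na_{i+1})}=\frac1{N(a_i-a_{i+1})}\left(\frac1{n-Na_i}-\frac1{n-Na_{i+1}}\right).\qedhere
\]
\end{proof}

\section{Irrational points}\label{sec:irrational}
A recurrence bounds a term $p$-adically by its neighbors.
We show that an irrational letter produces terms that violate every such bound.
In the complex analytic setting, irrationally spaced poles are used to disprove holonomicity in \cite{FGS}.

\subsection{Notation and the key statement}
Fix a finite set $A$ of letters that contains $0$, $1$, and an irrational letter.
Choose $\theta=(\theta_1,\dots,\theta_h)\in\CC^h$ such that $1,\theta_1,\dots,\theta_h$ are linearly independent over $\QQ$ and every $a\in A$ can be written as
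\[
a=\hat a+\ell_a(\theta),
\]
where $\hat a\in\QQ$ and $\ell_a$ is a linear form with integer coefficients.
Thus $\ell_a=0$ exactly when $a$ is rational.
We only consider $Q$ with $Q\hat a\in\ZZ$ for all $a\in A$.
This is harmless, since holonomicity persists when $Q$ is replaced by a multiple.

For $y=(s,\sigma)\in\RR_{>0}\times\RR^h$, put $y_a\coloneqq\hat as+\ell_a(\sigma)$, so that $y_0=0$ and $y_1=s$.
Call $y$ \emph{generic} if $1,s,\sigma_1,\dots,\sigma_h$ are linearly independent over $\QQ$.
For a word $w$ of length $l$ with letters in $A$ and a subgroup $\Gamma\subset\QQ$, set
\begin{equation}\label{eq:T}
T_w^\Gamma(y,\beta)\coloneqq\sum_{\substack{m_1,\dots,m_l\in\Gamma\\ 0<m_1+y_{a_1}\prec_1\cdots\prec_{l-1}m_l+y_{a_l}<s}}\ \prod_{i=1}^l\frac1{m_i-\ell_{a_i}(\beta)}.
\end{equation}
If $a_i$ is rational, then $-a_is<m_i<(1-a_i)s$, and therefore
\begin{equation}\label{eq:sign}
m_i>0\ \text{ if }a_i\leq0,\qquad m_i<0\ \text{ if }a_i\geq1.
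\end{equation}
For cyclic $\Gamma$, the sum is thus a well-defined rational function of $\beta=(\beta_1,\dots,\beta_h)$.
Let $N$ be a positive multiple of $Q$, let $Y\in\ZZ^h$, and let $p^\nu$ be a prime power.
The substitution $n_i=p^\nu m_i+\hat a_iN+\ell_{a_i}(Y)$ gives
\begin{equation}\label{eq:scaling}
p^{\nu|w|}S_w(N)=T_w^{p^{-\nu}\ZZ}\bigl(p^{-\nu}(N,Y),\ p^{-\nu}(N\theta-Y)\bigr).
\end{equation}

\begin{proposition}\label{prop:key}
Let $U(N)=\sum_wc_w(N)S_w(N)$, where $c_w\in\CC[X]$ and $w$ runs over non-rational words of length at most $k$ with letters in $A$.
If $(U(QN))_{N\geq1}$ is holonomic, then for every generic $y$,
\[
\sum_{|w|=k}c_w(X)\,T_w^{\ZZ}(y,\beta)=0\qquad\text{in }\CC(X,\beta).
\]
\end{proposition}

We use Cassels' embedding theorem \cite{C}.
It states that, given a finitely generated field of characteristic zero and finitely many nonzero elements of it, there are infinitely many primes $p$ for which the field embeds in $\QQ_p$ with these elements mapped to units.

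\subsection{Two approximation lemmas}
In this subsection, $\theta\in\ZZ_p^h$, and $1,\theta_1,\dots,\theta_h$ are linearly independent over $\QQ$.

\begin{lemma}\label{lem:density}
Let $N_0\in Q\ZZ$, $y\in\RR^{h+1}$, and $\beta\in\ZZ_p^h$.
There are $N_\nu\in Q\ZZ$ and $Y_\nu\in\ZZ^h$ such that, as $\nu\to\infty$,
\[
p^{-\nu}(N_\nu,Y_\nu)\to y\ \text{ in }\RR^{h+1},\qquad
\bigl(N_\nu,\ p^{-\nu}(N_\nu\theta-Y_\nu)\bigr)\to(N_0,\beta)\ \text{ in }\QQ_p^{h+1}.
\]
\end{lemma}
\begin{proof}
Fix $c\geq1$ and put $D=Qp^c$.
By a diagonal argument in $c$, it suffices to achieve the real convergence subject to
\[
N_\nu\equiv N_0\pmod D,\qquad Y_\nu\equiv N_\nu\theta-p^\nu\beta\pmod{p^{\nu+c}}.
\]
The solutions form a coset of the lattice
\[
\Lambda_\nu\coloneqq\{(N,Y)\in D\ZZ\times\ZZ^h\mid Y\equiv N\theta\bmod p^{\nu+c}\}.
\]
The lattice $p^{-\nu}\Lambda_\nu$ contains $D\ZZ^{h+1}$ and defines a finite subgroup of the torus $\RR^{h+1}/D\ZZ^{h+1}$.
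Suppose that the character of this torus with frequency $(\mu_0,\dots,\mu_h)/D$, $\mu_i\in\ZZ$, is trivial on the subgroup.
Testing it on an element with $N=D$ gives
\[
D(\mu_0+\mu_1\theta_1+\cdots+\mu_h\theta_h)\equiv0\pmod{p^{\nu+c}}.
\]
For a fixed nontrivial character, this fails for all large $\nu$.
By Weyl's criterion, the subgroups become equidistributed.
Hence the covering radius of $p^{-\nu}\Lambda_\nu$ tends to $0$, as required.
\end{proof}

Write $\theta=\vartheta_\nu+p^\nu\gamma_\nu$, with $\vartheta_\nu\in\{0,\dots,p^\nu-1\}^h$ and $\gamma_\nu\in\ZZ_p^h$.

\begin{lemma}\label{lem:digits}
Let $\ell$ be a nonzero linear form with integer coefficients and $E$ a finite subset of $\QQ$.
Then $(\gamma_\nu)$ has a limit point $\gamma$ with $\ell(\gamma)\notin E$.
\end{lemma}
\begin{proof}
Otherwise, by compactness, $\ell(\gamma_\nu)=r_\nu+\eta_\nu$ with $r_\nu\in E$ and $\eta_\nu\to0$.
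We have $\eta_\nu\neq0$ since $\ell(\theta)\notin\QQ$.
The vector $\gamma_\nu-p\gamma_{\nu+1}$ lies in $\{0,\dots,p-1\}^h$, so $\eta_\nu-p\eta_{\nu+1}$ takes finitely many values.
As this difference tends to $0$, it vanishes for large $\nu$.
Then $|\eta_{\nu+1}|_p=p|\eta_\nu|_p$, which contradicts $\eta_\nu\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
There are polynomials $P_0,\dots,P_d$, with $P_0\neq0$, such that
\begin{equation}\label{eq:recurrence}
\sum_{j=0}^dP_j(N)\,U(N+jQ)=0
\end{equation}
for all large multiples $N$ of $Q$.
Suppose that the conclusion fails for a generic $y$.
Choose $N_0\in Q\ZZ$ with $P_0(N_0)\neq0$ and
\[
\Psi(\beta)\coloneqq\sum_{|w|=k}c_w(N_0)\,T_w^{\ZZ}(y,\beta)\neq0.
\]
Choose $B$ such that $|m_i|\leq B$ in every sum $T_w^\Gamma(y',\beta)$ with $\|y'-y\|_\infty\leq dQ+1$.
Let $\cH$ be the finite set of hyperplanes $\ell_a(\beta)=m$, where $a\in A\setminus\QQ$, $m\in\ZZ$, and $|m|\leq B$.

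\medskip\noindent\emph{Step 1: the choice of $p$.}
Every word in $U$ has an irrational letter, so $\Psi$ has negative degree and is not a polynomial.
Hence it has a pole along some $H\in\cH$.
Choose a rational point $\beta^0\in H$ that lies on no other member of $\cH$ and is not a zero of the reduced numerator of $\Psi$.
Choose $v\in\ZZ^h$ transversal to $H$.
The Laurent expansion of $\Psi(\beta^0+zv)$ then begins with $\alpha z^{-\kappa}$, where $\alpha\neq0$ and $\kappa\geq1$.

By Cassels' theorem, we can embed in some $\QQ_p$ the field generated by the $\theta_i$ and the coefficients of all $c_w$ and $P_j$, subject to two requirements.
First, these generators and the coordinates of $\beta^0$ are integral.
Second, $\alpha$ and all nonzero numbers among
\[
m-\ell_a(\beta^0),\quad \ell_a(v)\qquad(a\in A,\ m\in\ZZ,\ |m|\leq B)
\]
are units.

Let $\Omega$ be the complement in $\ZZ_p^h$ of the members of $\cH$.
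For $\beta\in\ZZ_p^h$ and $m\in\ZZ[1/p]\setminus\ZZ$, we have $|m-\ell_a(\beta)|_p=|m|_p$.
Consequently, for each compact $K\subset\Omega$ there is a constant $C_K$ such that
\begin{equation}\label{eq:bound}
\left|\prod_i\frac1{m_i-\ell_{a_i}(\beta)}\right|_p\leq\frac{C_K}{\max\{1,|m_1|_p,|m_2|_p,\dots\}}\qquad(\beta\in K)
\end{equation}
for all terms of $T_w^{\ZZ[1/p]}(y',\beta)$ with $|w|\leq k$ and $\|y'-y\|_\infty\leq dQ+1$.
Only finitely many $m\in\ZZ[1/p]$ have $|m|\leq B$ and $|m|_p$ below a given bound.
Therefore
\[
G(\beta)\coloneqq\sum_{|w|=k}c_w(N_0)\,T_w^{\ZZ[1/p]}(y,\beta)
\]
converges in $\QQ_p$ for $\beta\in\Omega$.

\medskip\noindent\emph{Step 2: $G$ is unbounded near every $\beta^*\in H$ with $\beta^*\equiv\beta^0\pmod p$.}
For nonzero $z\in p\ZZ_p$, the point $\beta^*+zv$ lies in $\Omega$.
Consider a factor $1/(m-\ell_a(\beta^*+zv))$ of a term of $G$, as a series in $z$.
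\begin{itemize}
\item If $m\notin\ZZ$, it lies in $m^{-1}\ZZ_p[[z]]\subset p\ZZ_p[[z]]$.
\item If $m\in\ZZ$ and $m\neq\ell_a(\beta^0)$, it lies in $\ZZ_p[[z]]$ and is congruent modulo $p$ to the corresponding factor for $\beta^0$.
\item If $m\in\ZZ$ and $m=\ell_a(\beta^0)$, then $a$ is irrational by \eqref{eq:sign}, and $\ell_a=m$ defines $H$.
The factor equals $-1/(\ell_a(v)z)$ for both $\beta^*$ and $\beta^0$, and $\ell_a(v)$ is a unit.
\end{itemize}
Thus $G(\beta^*+zv)$ is given by a series in $z^{-k}\ZZ_p[[z]]$ that is congruent to $\Psi(\beta^0+zv)$ modulo $p$.
Its coefficient of $z^{-\kappa}$ is a unit, so $|G(\beta^*+zv)|_p\to\infty$ as $z\to0$.

\medskip\noindent\emph{Step 3: $G$ is bounded near one such $\beta^*$.}
Write $H$ as $\ell(\beta)=m$.
A translate $H+jQ\gamma$ with $1\leq j\leq d$ belongs to $\cH$ only if $\ell(\gamma)$ lies in a certain finite set of rational numbers.
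By Lemma~\ref{lem:digits}, we can restrict $\nu$ to a subsequence along which $\gamma_\nu\to\gamma$, where none of these translates belongs to $\cH$.
Avoiding finitely many proper affine subspaces of $H$, we find $\beta^*\in H$ with $\beta^*\equiv\beta^0\pmod p$ and $\beta^*+jQ\gamma\in\Omega$ for $1\leq j\leq d$.
Fix a compact open set $K\subset\Omega$ containing these $d$ points.

Let $\beta\in\Omega$ be so close to $\beta^*$ that $\beta+jQ\gamma\in K$ for $1\leq j\leq d$.
Take $(N_\nu,Y_\nu)$ from Lemma~\ref{lem:density}; note that $N_\nu\to+\infty$ in $\RR$.
We claim that
\begin{equation}\label{eq:limit}
p^{\nu k}U(N_\nu)\to G(\beta)\quad\text{in }\QQ_p.
\end{equation}
Each inequality in \eqref{eq:T} compares two numbers $m+y_a$ and $m'+y_{a'}$, with $m,m'\in\QQ$.
If $a=a'$, it does not depend on $y$.
If $a\neq a'$, the two numbers differ, since $y$ is generic.
So, for a fixed tuple $(m_i)$, membership in the range of summation is constant near $y$.
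By \eqref{eq:scaling} and the uniform estimate \eqref{eq:bound} near $\beta$, we get $p^{\nu|w|}S_w(N_\nu)\to T_w^{\ZZ[1/p]}(y,\beta)$.
Words of length less than $k$ carry the extra factor $p^{\nu(k-|w|)}\to0$.
This proves \eqref{eq:limit}.

Next apply \eqref{eq:scaling} to $(N_\nu+jQ,\,Y_\nu+jQ\vartheta_\nu)$, for $1\leq j\leq d$.
For large $\nu$, the real argument is within $dQ+1$ of $y$, and the $p$-adic argument $p^{-\nu}(N_\nu\theta-Y_\nu)+jQ\gamma_\nu$ lies in $K$.
Hence $|p^{\nu k}U(N_\nu+jQ)|_p\leq C_K$.
Now \eqref{eq:recurrence} and \eqref{eq:limit} give
\[
|P_0(N_0)\,G(\beta)|_p\leq C_K.
\]
This bound is independent of $\beta$, which contradicts Step~2.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:linear}}
\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{thm:main}]
Write $\ii_{\bk}^{(N)}(\bx)=S_w(N)$ with $k=|w|$, and suppose that $j\geq1$ of its $k$ letters are irrational.
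Take a generic $y$ with $s>k$.
The range of $T_w^{\ZZ}(y,\beta)$ is nonempty, since we may choose $m_i+y_{a_i}\in(i-1,i]$.
Take $v\in\ZZ^h$ with $\ell_a(v)\neq0$ for all irrational $a\in A$.
Then
\[
\lim_{z\to\infty}z^j\,T_w^{\ZZ}(y,zv)=\prod_{i:\,a_i\notin\QQ}\frac{-1}{\ell_{a_i}(v)}\cdot\sum_{(m_i)}\ \prod_{i:\,a_i\in\QQ}\frac1{m_i}.
\]
By \eqref{eq:sign}, all terms of the last sum have the same sign.
Hence $T_w^{\ZZ}(y,\beta)\neq0$, and Proposition~\ref{prop:key} shows that (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
It remains to prove the ``only if'' part.
We use induction on the largest length $k$ of a non-rational word in $U$; if there is no such word, we are done.
Rational words give holonomic sequences.
After subtracting them and clearing denominators, we are therefore in the situation of Proposition~\ref{prop:key}.

Fix a generic $y'$ so small that $|y'_a-y'_{a'}|<1$ for all $a,a'\in A$.
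For a positive multiple $N$ of $Q$, the point $y=(N,0)+y'$ is generic.
We evaluate the identity of Proposition~\ref{prop:key} at $X=N$ and $\beta=N\theta$, where no denominator vanishes.
With $n_i=m_i+\hat a_iN$, we have
\[
T_w^{\ZZ}(y,N\theta)=\sum_{0<n_1+y'_{a_1}\prec_1\cdots\prec_{k-1}n_k+y'_{a_k}<N+y'_1}\ \prod_{i=1}^k\frac1{n_i-Na_i}.
\]
This is a sum $S'(N)$ as in Lemma~\ref{lem:change}.
It follows that, for $Q\mid N$, the sum $\sum_{|w|=k}c_w(N)S_w(N)$ is a $\CC(N)$-linear combination of sums attached to shorter words in the same letters.
The induction hypothesis now applies.
\end{proof}

\section{Plain truncations as Riemann sums}\label{sec:reverse}
\subsection{Linear independence}
For distinct pairs $(\bl,\bz)$ with $z_i\in\CC^\times$, including the empty pair, the power series $\Li_{\bl}(\bz/t)\in\CC[[t]]$ are, up to sign, hyperlogarithms attached to distinct words.
They are therefore linearly independent over $\CC(t)$; see \cite[Theorem~23]{B}.
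We need the following standard consequence.

\begin{lemma}\label{lem:independence}
For any positive integer $D$, the sequences $n\mapsto\Li_{\bl}^{<n}(\bz)$, restricted to the positive multiples of $D$, satisfy no nontrivial linear relation over $\CC[n]$.
\end{lemma}
\begin{proof}
Suppose there is a relation with coefficients $c_{\bl,\bz}(n)$.
Passing to generating functions gives
\[
\sum_{\zeta^D=1}\ \sum_{\bl,\bz}c_{\bl,\bz}\Bigl(t\frac{d}{dt}\Bigr)\left[\frac{\zeta t}{1-\zeta t}\,\Li_{\bl}\Bigl(\frac{\bz}{\zeta t}\Bigr)\right]=0.
\]
Take $(\bl,\bz)$ of maximal weight with $c_{\bl,\bz}\neq0$.
Differentiation lowers the weight, so the coefficient of $\Li_{\bl}(\bz/t)$ is
\[
\sum_{\zeta^D=1}c_{\bl,\zeta\bz}\Bigl(t\frac{d}{dt}\Bigr)\frac{\zeta t}{1-\zeta t}.
\]
The term $\zeta=1$ has a pole at $t=1$, and the others do not.
The coefficient is thus nonzero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reverse}}
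Suppose that $\Li_{\bk}^{<LN}(\bx)$ has an expression as in the statement.
It is holonomic, so by Theorem~\ref{thm:linear} we may assume that all the words are rational.
By Lemma~\ref{lem:change} and induction on the length, it is then a $\CC(N)$-linear combination of $1$ and pure sums.
Choose one $M$, divisible by $L$, that serves for all of them in Proposition~\ref{prop:rational}.
Throughout, $N$ is sufficiently divisible.

Let $\cE$ be the space of functions on $\ZZ$ with basis $n\mapsto\xi^n$ ($\xi\in\CC^\times$).
For an index $\bl$ of depth $s$, define a linear map on $\cE^{\otimes s}$ by
\[
Z_{\bl}(f_1\otimes\cdots\otimes f_s)\coloneqq\sum_{0<n_1<\cdots<n_s<MN}\ \prod_{i=1}^s\frac{f_i(n_i)}{n_i^{l_i}}.
\]
By Lemma~\ref{lem:independence}, a sequence $\sum_{\bl}Z_{\bl}(\phi_{\bl})$ with $\phi_{\bl}\in\CC(N)\otimes\cE^{\otimes\dep(\bl)}$ determines its components $\phi_{\bl}$.
By \eqref{eq:rational}, a pure sum of length $k$ has components only in weight $k$.
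They are combinations of tensors whose factors are products of the even functions $\chi_e$.
On the other hand, with $g=M/L$,
\[
\Li_{\bk}^{<LN}(\bx)=g^{\wt(\bk)}Z_{\bk}(f_1\otimes\cdots\otimes f_r),\qquad f_i(n)=\frac1g\sum_{\xi^g=x_{i+1}/x_i}\xi^n.
\]
So every $f_i$ is even.
From $f_i(g)=f_i(-g)$ we get $x_{i+1}/x_i=\pm1$, which proves the first assertion.

For the second assertion, let $\mu(f)$ be the coefficient of the constant function in $f\in\cE$, and define the alternating form
\[
\Phi(f,f')\coloneqq f(0)\mu(f')-\mu(f)f'(0).
\]
Write $\chi_{ij}$ for $\chi_{\{i,j\}}$, with $\chi_{ij}=0$ if $a_i=a_j$.
The $(1,1)$-component of a pure sum of length two is
\begin{equation}\label{eq:weight2}
(\chi_{23}-\chi_{02})\otimes(\chi_{12}-\chi_{01})+(\chi_{13}-\chi_{01})\otimes(\chi_{23}-\chi_{12}).
\end{equation}
Its image under $\Phi$ is $C_{012}-C_{123}$, where
\[
C_{ijl}\coloneqq\Phi(\chi_{ij},\chi_{jl})+\Phi(\chi_{jl},\chi_{il})+\Phi(\chi_{il},\chi_{ij}).
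\]
If $a_i,a_j,a_l$ are distinct, then $C_{ijl}=0$ because $\Phi(\chi_e,\chi_{e'})=g_e-g_{e'}$.
Otherwise one of the three functions vanishes and the other two coincide, so again $C_{ijl}=0$.
Thus $\Phi$ annihilates the $(1,1)$-component of every combination of pure sums.
But for $\bk=(1,1)$ and $\bx=(-1,-1)$, we have $\Phi(f_1,f_2)=-1/g\neq0$.\qed

\section{Miscellaneous}\label{sec:misc}
We end with three examples.
For $\ba=(-1)$ and $\rho_2<\rho_1<\rho_0$, there are two reductions, and Theorem~\ref{thm:formula} with $\bb=\ba$ gives
\[
\sum_{0<n<N}\frac1{n+N}=\sum_{0<n<2N}\frac1n-\sum_{0<n\leq N}\frac1n.
\]
This is \eqref{eq:log2}.

\begin{proof}[Proof of \eqref{eq:dilog}]
Take $\ba=\bb=(x,0)$ and $\rho_3<\rho_1<\rho_2<\rho_0$, with $\rho_0$ large.
Then $\lambda_{01}<\lambda_{23}<\lambda_{12}<0<\lambda_{13}$, and $\{0,2\}$ is not an edge.
Writing $[e_1][e_2]$ for the inner sum in \eqref{eq:formula}, we have
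\[
S_\rho^{(N)}(\ba)=([12]-[01])[23]+[23]([13]-[01])-[12]([13]-[01]).
\]
Taking the denominators as new summation variables, we find that the three terms are
\[
-\sum_{0<n<N}\frac1{xn^2},\qquad
-\sum_{\substack{0<n<N\\ (x-1)n<m<xn}}\frac1{mn},\qquad
\sum_{\substack{0<n<xN\\ (x-1)n/x<m<n}}\frac1{mn}.
\]
The left-hand side of \eqref{eq:dilog} is $-S_\rho^{(N)}(\ba)$, so the formula follows.
\end{proof}

The shape of \eqref{eq:dilog} recalls the three-term relation of the Herglotz function, whose inhomogeneous term involves a dilogarithm; see \cite{RZ}.

Finally, \cite[(1.6)]{HMS} expresses the Riemann sum
\[
U(N)=\sum_{0<n<N}\frac{N}{n^2+N^2}
\]
for $\pi/4$ as a modified Leibniz series involving Stirling numbers.
No expression by plain truncations exists, because $(U(QN))_{N\geq1}$ is not holonomic for any $Q$.
Indeed, $U$ is a combination of two sums with the letters $\pm\sqrt{-1}$, and it has no rational letter.
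If it were holonomic, Theorem~\ref{thm:linear} would make it a rational function of $N$ for sufficiently divisible $N$.
This function takes rational values at infinitely many integers, so it would lie in $\QQ(N)$.
Its limit $\pi/4$ would then be rational.

\end{document}
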